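\documentclass[reqno,11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{notat}{Notation and conventions}

\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ma}{\mathbf}
\newcommand{\ve}{\varepsilon}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
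\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mod}{mod}
\renewcommand{\bmod}[1]{\,(\Mod{#1})}

\begin{document}

\title[Matrices with given trace and determinant]{Integer matrices with given\\ trace and determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n\geq 3$, an asymptotic formula with a power saving is obtained for
the number of $n\times n$ integer matrices of height at most $B$ with trace $t$
and determinant $k\neq 0$. It is uniform in $t$ and in
$|k|\leq B^{n-5/4-\ve}$. When $n=3$ the underlying variety is assumed to be
non-singular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Integral points on a homogeneous variety can often be counted by harmonic
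analysis or ergodic theory, even when there are far too few variables for the
circle method. Passing to a hyperplane section usually destroys the transitive
group action on which such arguments rest. This paper is about one of the most
natural sections of this kind, the affine variety
$$
\cV_{k,t}:\quad \det A=k,\quad \tr A=t
$$
in the space of $n\times n$ matrices, where $k,t\in\ZZ$ and $k\neq 0$. Any
singular point is a scalar matrix, so that $\cV_{k,t}$ is non-singular
precisely when $t^n\neq n^nk$. With $|A|=\max|a_{ij}|$, our object of study is
$$
N(B;k,t)=\#\{A\in \Mat_n(\ZZ): |A|\leq B,~\det A=k,~\tr A=t\}.
$$

The two neighbouring problems are well understood. Duke, Rudnick and Sarnak
\cite{DRS} gave an asymptotic formula, of order $B^{n^2-n}$, for the number of
matrices of fixed non-zero determinant in a ball of radius $B$, and singular
matrices were counted by Katznelson \cite{Kat}. If instead the whole
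characteristic polynomial is fixed, then one has the asymptotic formula of
Eskin, Mozes and Shah \cite{EMS} for irreducible polynomials, and that of Luo,
Song and Zeng \cite{LSZ} in general. This covers $N(B;k,t)$ for fixed $k,t$
when $n=2$, a case which is also studied by Guria \cite{Gur}.

For $n\geq 3$ there remain $n-2$ free coefficients in the characteristic
polynomial. They are typically as large as powers of $B$, so that results for
a fixed polynomial cannot be summed. The expected order of $N(B;k,t)$ is
$B^{n^2-n-1}$ and, as far as we are aware, only upper bounds have been recorded.
Habegger, Ostafe and Shparlinski \cite{HOS} conjecture that
$O(B^{n(n-1)/2+\ve})$ matrices of height at most $B$ share any one
characteristic polynomial, which would give $N(B;k,t)\ll B^{n^2-n-1+\ve}$.
Estimates towards this conjecture are found in \cite{HOS} and in work of
Browning, Gundlach and Sawin \cite{BGS}. For $n=3$ it has been proved by
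Habegger \cite{Hab}, whose result yields $N(B;k,t)\ll B^5(\log B)^6$. Also for
$n=3$, Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} have shown
that the matrices attached to an irreducible totally real cubic of growing
discriminant equidistribute, by a method that gives no rate. We shall establish
the Hardy--Littlewood asymptotic formula for every $n\geq3$, with a power saving
and with considerable uniformity in $k$ and $t$.

For each prime $p$ let
$$
\sigma_p=\lim_{e\to\infty}p^{-e(n^2-2)}
\#\{A\bmod{p^e}: \det A\equiv k\bmod{p^e},~\tr A\equiv t\bmod{p^e}\},
$$
and let $\sigma_\infty(\tau)$ be the Leray measure of the set of real matrices
with $|A|\leq 1$, $\det A=0$ and $\tr A=\tau$. The latter is written out
in \S\ref{s:real}.

\begin{theorem}\label{th1}
Let $n\geq 3$ and $\beta>\frac54$. Then there exists $\delta>0$ with the
following property. Let $B\geq 2$ and let $k,t\in\ZZ$ with
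$0<|k|\leq B^{n-\beta}$. If $n=3$, assume that $t^3\neq 27k$. Then
$$
N(B;k,t)=\sigma_\infty\left(\frac{t}{B}\right)\Big(\prod_p\sigma_p\Big)B^{n^2-n-1}
+O(B^{n^2-n-1-\delta}).
$$
The function $\sigma_\infty$ is continuous, and it is positive on $(-n,n)$. The
product converges absolutely and satisfies $\prod_p\sigma_p\gg 1$. Both
$\delta$ and the implied constants depend only on $n$ and $\beta$.
\end{theorem}

For example, $\SL_3(\ZZ)$ contains $cB^5+O(B^{5-\delta})$ elements of trace
zero and height at most $B$, for some $c>0$. This is an asymptotic formula for
the representations of $1$ by a cubic form in eight variables. The case $n=3$
is the critical one for our method. We make no claim when $n=3$ and
$\cV_{k,t}$ is singular, nor when $k=0$ or $|k|\geq B^{n-5/4}$, and we have not
tried to optimise $\delta$.

The proof uses the $\delta$-symbol of Duke, Friedlander and Iwaniec \cite{DFI},
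as developed for Diophantine problems by Heath-Brown \cite{HB}. Detecting the
determinant equation in this way would call for moduli as large as $B^{n/2}$. We
detect only the trace equation, which requires moduli $q\ll\sqrt{B}$, and we
absorb the determinant equation into a factorisation
$$
A=\gamma A',\qquad \det\gamma=1,\qquad \det A'=k,
$$
in which both factors are much smaller than $A$. Disposing of one of two
equations by a divisor identity, so that a Kloosterman refinement becomes
available for the other, is a device that Browning and Munshi \cite{BM} used
for pairs of quadrics. The use of products of matrices to create bilinear
forms in the circle method is due to Bourgain and Kontorovich \cite{BK1,BK2},
who work with a specially constructed set of products. An asymptotic formula
for $N(B;k,t)$ demands that every matrix be counted exactly once, and an identity
which achieves this is given in \S\ref{s:prelim}.

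In the resulting bilinear form the equations $\det\gamma=1$ and $\det A'=k$ are
retained as congruences modulo $q$. Let $\cM_k(q)$ be the set of matrices
modulo $q$ with determinant $k$, let $c_q$ be the Ramanujan sum, and put
\begin{equation}\label{eq:nu}
\nu(q)=q^{-\frac{n^2}{2}}
\Big\|\big(c_q(\tr (\xi_1\xi_2)-t)\big)_{\xi_1\in\cM_1(q),\,\xi_2\in\cM_k(q)}\Big\|,
\end{equation}
where $\|\cdot\|$ is the $\ell^2$ operator norm. In \S\ref{s:bilinear} our
exponential sums are bounded in terms of $\nu(q)$. When $n=3$ and $k$ is fixed,
the bound that we obtain for the moduli $q\asymp\sqrt{B}$ is $B^{19/4+\ve}$
times the average size of $\nu(q)$. The trivial estimate $\nu(q)\leq q$ is
therefore inadequate, and a simple Kloosterman refinement gives
$\nu(q)\ll q^{1/2+\ve}$, which only just fails. In \S\ref{s:nu} we show that
$\nu(p)\ll1$ at primes of good reduction, by using Kondo's Gauss sums
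\cite{Kondo} to express the relevant eigenvalues as character sums on a curve
of genus one. The small moduli are treated in \S\ref{s:initial} and the proof is
completed in \S\ref{s:conclusion}.

\begin{notat}
We fix $n\geq 3$ and put $m=n^2-n$. It suffices to treat
$\frac54<\beta\leq\frac32$ and large $B$. Implied constants may depend on $n$,
$\beta$ and $\ve$, but never on $k$, $t$ or the weight function $W$. The value
of $\ve>0$ may change from line to line. We write $G=\SL_n(\RR)$ and
$\Gamma=\SL_n(\ZZ)$, and $\cM_k$ is the set of integer matrices of determinant
$k$. The supremum norm of a vector or matrix is $|\cdot|$, the Euclidean length
of a vector is $\|\cdot\|$, and $\|W\|_{j}$ is the supremum of the partial
derivatives of $W$ of order at most $j$. We set $\ell=3n^2+1$. As usual,
$e(x)=\exp(2\pi ix)$ and $e_q(x)=e(x/q)$.
\end{notat}

\section{Auxiliary estimates}\label{s:aux}

\subsection{The real density}\label{s:real}

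Write a real matrix in the form
$$
A=\begin{pmatrix} M&\ma{u}\\ \ma{v}^T& b\end{pmatrix},
$$
with $M\in\Mat_{n-1}(\RR)$, and put $\ma{w}=\adj(M)\ma{u}$. Then
$\det A=b\det M-\ma{v}.\ma{w}$. For a bounded Borel function $W$ supported in
$|A|\leq 2$, and for $\kappa,\tau\in\RR$, we define
$$
J(W;\kappa,\tau)=\iint\frac{1}{\|\ma{w}\|}
\left(\int_{\ma{v}.\ma{w}=b\det M-\kappa}W(A)\d\ma{v}\right)\d\ma{u}\d M.
$$
Here $b=\tau-\tr M$ and the inner integral is taken with respect to Euclidean
measure on a hyperplane. The locus $\ma{w}=\ma{0}$ has codimension $2$ in the
space of $(M,\ma{u})$. Hence $J(W;\kappa,\tau)$ is the integral of $W$ against
the Leray measure on the smooth part of the variety $\det A=\kappa$,
$\tr A=\tau$. In particular it is invariant under transposition. We have
$\sigma_\infty(\tau)=J(W_0;0,\tau)$, where $W_0$ is the characteristic function
of $|A|\leq1$.

\begin{lemma}\label{lem:real}
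We have $J(W;\kappa,\tau)\ll\sup|W|$. If $W$ is smooth then
$$
J(W;\kappa,\tau)-J(W;\kappa',\tau')\ll\|W\|_1(|\kappa-\kappa'|+|\tau-\tau'|)^{\frac1n}.
$$
If $0<\lambda<1$ and $W$ is supported in $1-\lambda\leq|A|\leq1+\lambda$, then
$J(W;\kappa,\tau)\ll\lambda^{\frac1{n+1}}\sup|W|$. The function $\sigma_\infty$
is continuous, and it is positive on $(-n,n)$.
\end{lemma}

\begin{proof}
Put $r=1+\frac1n$ and let $s_1\geq s_2$ be the two largest singular values of
$\adj(M)$. In suitable orthonormal coordinates for $\ma{u}$ we have
$\|\ma{w}\|^2\geq s_1s_2|u_1u_2|$. Moreover
$s_1s_2\geq|\det M|^{2(n-2)/(n-1)}$. Since $r<2$ and $r(n-2)<n-1$, it follows
that
\begin{equation}\label{eq:w}
\iint_{|M|,|\ma{u}|\leq2}\|\ma{w}\|^{-r}\d\ma{u}\d M
\ll\int_{|M|\leq2}|\det M|^{-\frac{r(n-2)}{n-1}}\d M\ll1.
\end{equation}
This gives the first claim. Changing $\kappa$ and $\tau$ by at most $d$ changes
$b$ by at most $d$ and translates the hyperplane by $O(d/\|\ma{w}\|)$. The
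inner integral therefore changes by
$$
\ll\|W\|_1\min\{1,d/\|\ma{w}\|\}\leq\|W\|_1(d/\|\ma{w}\|)^{\frac1n},
$$
and the second claim follows from \eqref{eq:w}.

For the third claim, some entry of $A$ lies within $\lambda$ of $\pm1$. After
transposing we may suppose that it is not an entry of $\ma{v}$. Then
$(M,\ma{u})$ is confined to a set of measure $O(\lambda)$, and we combine
\eqref{eq:w} with H\"older's inequality.

The second and third claims show that $\sigma_\infty$ is a uniform limit of
continuous functions. The map $(\det,\tr)$ is a submersion at each matrix of
rank $n-1$, so for positivity it suffices to find such a matrix with $|A|<1$
and trace $\tau$. If $0<|\tau|<n$ we take $\tau/n$ times the direct sum of the
$2\times2$ matrix of ones and the identity matrix of order $n-2$. If $\tau=0$ we
take half of a nilpotent Jordan block.
\end{proof}

We normalise the Haar measure $\mathrm{d}g$ on $G$ to be the Leray measure on
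$\det g=1$. If $s$ is a real matrix of determinant $k$ and $F$ is continuous,
then the substitution $A=sg/B$ gives
\begin{equation}\label{eq:haar}
\int_GW\left(\frac{sg}{B}\right)F(\tr (sg))\d g
=\frac{B^m}{|k|^{n-1}}\int_{\RR}J\left(W;\frac{k}{B^n},\tau\right)F(B\tau)\d\tau.
\end{equation}
In particular, Lemma \ref{lem:real} implies that
\begin{equation}\label{eq:ball}
\vol\{g\in G:|g|\leq R\}\ll R^m.
\end{equation}

\subsection{Matrices in lopsided boxes}

Let $\Lambda_1\subset\dots\subset\Lambda_{n-1}$ run over the flags of primitive
sublattices of $\ZZ^n$ in which $\Lambda_j$ has rank $j$, and let $d_j$ be the
determinant of $\Lambda_j$. We will use the fact that
\begin{equation}\label{eq:flags}
\sum_{\Lambda_1\subset\dots\subset\Lambda_{n-1}}(d_1\cdots d_{n-1})^{-2-\ve}\ll1.
\end{equation}
This is the convergence of the minimal parabolic Eisenstein series. It also
follows from the work of Franke, Manin and Tschinkel \cite{FMT}, since
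$(d_1\cdots d_{n-1})^2$ is an anticanonical height on the variety of complete
flags.

\begin{lemma}\label{lem:box}
Let $k\neq0$, let $R_1,\dots,R_n\geq1$ and put $R=R_1\cdots R_n$. Let $\cB$ be
the set of $A\in\cM_k$ whose columns satisfy $|\ma{a}_j|\leq R_j$ for
$1\leq j\leq n$. Then $\#\cB\ll R^{n-1+\ve}$. Moreover, let $q\in\NN$ and
$H\geq1$. The number of pairs $(A,\tilde A)\in\cB^2$ such that
$A\equiv\tilde A\bmod{q}$ and $|\ma{a}_j-\tilde{\ma{a}}_j|\leq qR_j/H$ for every
$j$ is
$$
\ll R^{2(n-1)+\ve}\prod_{j\neq j_0}\left(\frac1H+\frac1{R_j}\right)^n,
$$
where $j_0$ is an index for which $R_{j_0}$ is maximal.
\end{lemma}

\begin{proof}
Permuting the columns changes at most the sign of $k$, so we may assume that
$R_1\leq\dots\leq R_n$ and $j_0=n$. We may also assume that $|k|\ll R$, since
otherwise $\cB$ is empty. Given $A\in\cB$, let $\Lambda_j$ be the lattice of
integer points in the real span of $\ma{a}_1,\dots,\ma{a}_j$, and put
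$\Lambda_0=0$ and $d_0=1$. Then $d_j\ll R_1\cdots R_j$.

The images of the $\ma{a}_j$ in the groups $\Lambda_j/\Lambda_{j-1}\cong\ZZ$
have product $\pm k$, so there are $O(R^\ve)$ possibilities for them once the
flag is given. The lattice $\Lambda_{j-1}$ contains $j-1$ independent vectors
of length $O(R_j)$. Hence each of its cosets contains $O(R_j^{j-1}/d_{j-1})$
vectors of length $O(R_j)$.

Write $\ma{x}=(\ma{a}_1,\dots,\ma{a}_{n-1})$ and let $c(\ma{x})$ be the number
of ways of completing $\ma{x}$ to an element of $\cB$. The possible last
columns lie in one coset of $\Lambda_{n-1}$, whence
$c(\ma{x})\ll R_n^{n-1}/d_{n-1}$. For $i\in\{1,2\}$ we therefore have
$$
\sum_{\ma{x}}c(\ma{x})^i\ll R^\ve R_n^{i(n-1)}\prod_{j<n}R_j^{j-1}
\sum_{\substack{\Lambda_1\subset\dots\subset\Lambda_{n-1}\\ d_j\ll R_1\cdots R_j}}
\frac{1}{d_1\cdots d_{n-2}\,d_{n-1}^i}.
$$
We multiply the summand by $(R_1\cdots R_j/d_j)^{1+\ve}$ for each $j\leq n-2$
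and by $(R_1\cdots R_{n-1}/d_{n-1})^{2-i+\ve}$. All of these factors are
$\gg1$, and so \eqref{eq:flags} yields
\begin{equation}\label{eq:cx}
\sum_{\ma{x}}c(\ma{x})^i\ll R^\ve R_n^{i(n-1)}\prod_{j<n}R_j^{n-i}.
\end{equation}
The case $i=1$ is the first assertion.

For the second assertion we discard the conditions linking $\ma{a}_n$ and
$\tilde{\ma{a}}_n$. The other conditions define a symmetric relation between
$\ma{x}$ and $\tilde{\ma{x}}$, under which each $\ma{x}$ is related to
$\ll\prod_{j<n}(1+R_j/H)^n$ tuples $\tilde{\ma{x}}$. The result now follows from
the inequality $2c(\ma{x})c(\tilde{\ma{x}})\leq c(\ma{x})^2+c(\tilde{\ma{x}})^2$
and the case $i=2$ of \eqref{eq:cx}.
\end{proof}

\subsection{The group $G$}\label{s:group}

We record some standard facts. With our normalisation, $G/\Gamma$ has volume
$\zeta(2)\cdots\zeta(n)$, since $\SL_n$ has Tamagawa number $1$ (see Weil
\cite{Weil}).

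By reduction theory (see Borel \cite[\S1]{Borel}) there is a Borel set
$\cF\subset G$ such that $G$ is the disjoint union of the sets $\gamma\cF$, for
$\gamma\in\Gamma$, and such that $\cF^{-1}$ lies in a Siegel set. Thus for
$g\in\cF$ the Iwasawa decomposition $g^{-1}=oyu$ has $o$ orthogonal, $u$ upper
unitriangular and bounded, and $y=\diag(y_1,\dots,y_n)$ with
$$
0<y_1\ll y_2\ll\dots\ll y_n,\qquad y_1\cdots y_n=1.
$$
Since $yuy^{-1}$ is bounded, we may write
\begin{equation}\label{eq:siegel}
g^{-1}=\omega y,\qquad |\omega|,|\omega^{-1}|\ll1.
\end{equation}
In these coordinates the Haar measure is a constant multiple of
\begin{equation}\label{eq:iwasawa}
\Delta(y)^{-1}\d o\d u\prod_{j<n}\frac{\mathrm{d}y_j}{y_j},
\qquad \Delta(y)=\prod_{i<j}\frac{y_j}{y_i}.
\end{equation}
Put $y^+=\prod_j\max\{1,y_j\}=\prod_j\max\{1,y_j^{-1}\}$. Then
\begin{equation}\label{eq:cusp}
(y^+)^n=\prod_{i:\,y_i<1}\ \prod_{j:\,y_j\geq1}\frac{y_j}{y_i}
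\leq\prod_{i<j}\max\left\{\frac{y_i}{y_j},\frac{y_j}{y_i}\right\}\ll\Delta(y).
\end{equation}

Finally we need Cowling's quantitative form of property (T) \cite{Cowling}.
Since $n\geq3$, there is an exponent $r=r(n)\in(2,\infty)$ such that
\begin{equation}\label{eq:cowling}
\left(\int_G|\langle\pi(g)v_1,v_2\rangle|^r\d g\right)^{\frac1r}\ll\|v_1\|\,\|v_2\|,
\end{equation}
for every unitary representation $\pi$ of $G$ without non-zero invariant
vectors and all vectors $v_1,v_2$. The implied constant does not depend on
$\pi$.

\section{Preliminary transformation of $S(B)$}\label{s:prelim}

From now on $W$ is a smooth function supported in $|A|\leq2$. We will work with
the weighted sum
$$
S(B)=\sum_{\substack{A\in\cM_k\\ \tr A=t}}W\left(\frac AB\right),
$$
and we put $Q=\sqrt{B}$. The first step is to detect the trace condition. The
next result is the identity of \cite{DFI}, in a form close to that used by
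Marmon and Vishe \cite{MV}. We include the short proof.

\begin{lemma}\label{lem:delta}
There are functions $p_q:\RR\to\mathbb{C}$, which vanish unless $q\ll Q$, such
that
$$
\sum_{q}c_q(h)\int_\RR p_q(\theta)e(\theta h)\d\theta=
\begin{cases}1,&\text{if $h=0$,}\\0,&\text{otherwise,}\end{cases}
$$
for all integers $|h|\leq4nB$. For any $K\geq 2$ we have
$p_q(\theta)\ll_K(1+qQ|\theta|)^{-K}$. If $2qQ|\theta|\leq1$ then
$p_q(\theta)=1+O_K((q/Q)^K)$.
\end{lemma}

\begin{proof}
Fix a non-zero smooth function $w_0\geq0$ supported in $[\frac12,1]$, and let
$w(x)$ be the multiple of $w_0(x/Q)$ for which $\sum_{d\geq1}w(d)=1$. Then
$w^{(j)}\ll_jQ^{-1-j}$ and $\int w=1+O_K(Q^{-K})$. The function to be detected
is
$$
\sum_{d\mid h}\left(w(d)-w\left(\frac{|h|}d\right)\right)=\sum_qc_q(h)\Delta_q(h),
\qquad
\Delta_q(u)=\sum_{r\geq1}\frac{w(qr)-w(|u|/(qr))}{qr}.
$$
Fix a smooth compactly supported function $U_1$ equal to $1$ on $[-4n,4n]$. Put
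$f(u)=U_1(u/B)e(-\theta u)$ and $p_q(\theta)=\int\Delta_q(u)f(u)\d u$. This
vanishes unless $q\ll Q$, and the identity follows from Fourier inversion.
Moreover $\hat f(z)=B\hat U_1(B(\theta+z))$ and
$$
p_q(\theta)=\hat f(0)\sum_{r\geq1}\frac{w(qr)}{qr}-\sum_{r\neq0}\int w(x)f(qrx)\d x.
$$
Suppose that $2qQ|\theta|>1$. The first term is
$\ll_K(Q/q)(B|\theta|)^{-K}\ll_K(qQ|\theta|)^{-K}$, and integration by parts
shows that the $r$th integral is $O_K((|r|qQ|\theta|)^{-K})$. If instead
$2qQ|\theta|\leq1$, we apply Poisson summation to the second sum to get
$$
p_q(\theta)=\int w+\hat f(0)\left(\sum_{r\geq1}\frac{w(qr)}{qr}-\int\frac{w(x)}{qx}\d x\right)
-\int\frac{w(x)}{qx}\sum_{j\neq0}\hat f\left(\frac j{qx}\right)\d x.
$$
By Poisson summation again, the bracket is $O_K((qQ)^{-1}(q/Q)^{K+1})$. In the
last term we have $B|\theta+j/(qx)|\geq|j|Q/(2q)$. Thus both terms contribute
$O_K((q/Q)^K)$.
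\end{proof}

It follows that for $|t|\leq2nB$ we have
\begin{equation}\label{eq:SB}
S(B)=\sum_{q\ll Q}\int_\RR p_q(\theta)S_q(\theta)\d\theta,
\end{equation}
where
$$
S_q(\theta)=\sum_{A\in\cM_k}W\left(\frac AB\right)c_q(\tr A-t)\,e(\theta(\tr A-t)).
$$
Our estimates for $S_q(\theta)$ will not require any bound on $t$.

The second step is to factorise $A$. We attach to $A$ a positive definite
quadratic form with determinant of order $1$, and the first factor will
essentially be a reduced basis of $\ZZ^n$ for this form. Averaging over $\cF$
makes this choice smooth.

\begin{lemma}\label{lem:factor}
Let $B=B_1B_2$, with $B_1,B_2\geq2$ and $0<|k|\leq B_2^n$. There exist an
integer $j_1\ll\log B$ and a smooth function $\Phi(X,Y,Z)$ of three real
$n\times n$ matrices, the last of which is symmetric, such that
$$
W\left(\frac AB\right)=\sum_{0\leq j<j_1}\int_\cF
\sum_{\substack{\gamma\in\Gamma,\ A'\in\cM_k\\ \gamma A'=A}}\Phi(X,Y,Z)\d g
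$$
for every $A\in\cM_k$, where
\begin{equation}\label{eq:XYZ}
X=\frac{\gamma g}{B_1},\qquad Y=\frac{g^{-1}A'}{B_2},\qquad Z=2^{1-j}(YY^T)^{-1}.
\end{equation}
The function $\Phi$ is supported in $|X|,|Y|,|Z|<C$, for a constant $C=C(n)$,
and it satisfies $\|\Phi\|_\ell\ll\|W\|_\ell$.
\end{lemma}

\begin{proof}
Our function $\Phi$ will contain the factor $W(XY)$, and $XY=A/B$. Hence we may
assume that $|A|\leq2B$. Consider the positive definite matrices
$$
E_j=B_1^{-2}I+2^{1-j}B_2^2(AA^T)^{-1}.
$$
We have $\det E_0\geq2^nB_2^{2n}k^{-2}\geq2$ and
$2^{-n}\det E_j\leq\det E_{j+1}\leq\det E_j$. Since $|A^{-1}|\ll B^{n-1}$, there
is an integer $j_1\ll\log B$, independent of $A$, with $\det E_{j_1}\leq1$. Fix
a smooth function $\psi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.
Then
\begin{equation}\label{eq:telescope}
1=\sum_{0\leq j<j_1}\big(\psi(\det E_j)-\psi(\det E_{j+1})\big),
\end{equation}
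and the $j$th term vanishes unless $1\leq\det E_j\leq2^{n+1}$.

The group $G$ acts transitively, with compact stabilisers, on the positive
definite matrices of any given determinant. We can therefore fix a smooth
function $\Omega$, with compact support inside the positive definite cone, such
that
\begin{equation}\label{eq:unfold}
1=\int_G\Omega(g^TEg)\d g=\int_\cF\sum_{\gamma\in\Gamma}\Omega\big((\gamma g)^TE\gamma g\big)\d g
\end{equation}
for every positive definite $E$ with $1\leq\det E\leq2^{n+1}$. Indeed, one may
take the product of a bump function of $(\det E)^{-1/n}E$ and a bump function
of $\det E$. We insert \eqref{eq:unfold}, with $E=E_j$, into the $j$th term of
\eqref{eq:telescope} and put $A'=\gamma^{-1}A$. Since
$A^{-1}\gamma g=(B_2Y)^{-1}$, we have
$$
(\gamma g)^TE_j\gamma g=X^TX+Z,\qquad(\gamma g)^TE_{j+1}\gamma g=X^TX+\tfrac12Z.
$$
This proves the identity, with $\Phi$ replaced by
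$$
\Phi_0(X,Y,Z)=W(XY)\,\Omega(X^TX+Z)
\big(\psi(\det(X^TX+Z))-\psi(\det(X^TX+\tfrac12Z))\big).
$$

Suppose that $\Phi_0$ is non-zero at a point \eqref{eq:XYZ}. Then all the
eigenvalues of $X^TX+Z$ have order $1$. Both summands are positive definite, so
that $|X|,|Z|\ll1$. Furthermore
$$
Y^T(X^TX+Z)Y=(XY)^T(XY)+2^{1-j}I
$$
is bounded, whence $|Y|\ll1$. We may therefore take $\Phi$ to be the product of
$\Phi_0$ and a fixed smooth cut-off function.
\end{proof}

\section{Analysis of $S_q(\theta)$}\label{s:bilinear}

In this section we use Lemma \ref{lem:factor} to estimate $S_q(\theta)$ in
terms of the quantity $\nu(q)$ defined in \eqref{eq:nu}. Throughout we write
$$
T=1+B|\theta|,\qquad H=qT.
$$
The real oscillation will be handled as in the double large sieve of Bombieri
and Iwaniec \cite{BI}. When $g$ is high in the cusp the two factors lie in
lopsided boxes. This causes a loss, which by \eqref{eq:cusp} is paid for by the
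small measure of the cusp.

\begin{lemma}\label{lem:bilinear}
Let $B_1$, $B_2$ and $k$ be as in Lemma \ref{lem:factor}. For all $q\in\NN$,
$\theta\in\RR$ and $t\in\ZZ$, we have
$$
S_q(\theta)\ll\|W\|_\ell\,B^{m+\ve}\nu(q)H^{\frac{n^2}2}
\left(\frac1H+\frac1{B_1}\right)^{\frac m2}
\left(\frac1H+\frac1{B_2}\right)^{\frac m2}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:factor} we have
$S_q(\theta)=e(-\theta t)\sum_{j}\int_\cF\Sigma_j(g)\d g$, where
$$
\Sigma_j(g)=\sum_{\substack{\gamma\in\Gamma\\|X|\leq C}}\
\sum_{\substack{A'\in\cM_k\\|Y|\leq C}}
\Phi(X,Y,Z)\,c_q(\tr(\gamma A')-t)\,e(B\theta\tr (XY)).
$$
Fix $j$ and $g$. Then $X$ depends only on $\gamma$, while $Y$ and $Z$ depend
only on $A'$.

Let $c>0$ be a small constant and let $\phi$ be the characteristic function of
the box $|U|\leq c/T$ in $\Mat_n(\RR)$, scaled to have integral $1$. Then
\begin{equation}\label{eq:thicken}
\iint\phi(U-X)\phi(V-Y)e(B\theta\tr (UV))\d U\d V=e(B\theta\tr (XY))\,\Xi(X,Y),
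\end{equation}
with
$$
\Xi(X,Y)=\iint\phi(U)\phi(V)e\big(B\theta\tr(XV+UY+UV)\big)\d U\d V.
$$
If $c$ is small enough then $|\Xi-1|\leq\frac12$ for $|X|,|Y|\leq C$, and the
derivatives of $\Xi$ of order at most $\ell$ are $O(1)$. Hence $\Phi/\Xi$ is a
smooth function of at most $3n^2$ real variables, with bounded support and
$\|\Phi/\Xi\|_\ell\ll\|W\|_\ell$. Its Fourier transform therefore has
$L^1$-norm $O(\|W\|_\ell)$. We substitute \eqref{eq:thicken} and use Fourier
inversion to separate $X$ from $(Y,Z)$. This shows that
$\Sigma_j(g)\ll\|W\|_\ell\sup|\Sigma|$, where
$$
\Sigma=\sum_{\xi_1\in\cM_1(q)}\sum_{\xi_2\in\cM_k(q)}c_q(\tr(\xi_1\xi_2)-t)
\iint f_1(\xi_1,U)f_2(\xi_2,V)e(B\theta\tr (UV))\d U\d V,
$$
$$
f_1(\xi_1,U)=\sum_{\substack{\gamma\equiv\xi_1\bmod{q}\\|X|\leq C}}\alpha_1(\gamma)\phi(U-X),
\qquad
f_2(\xi_2,V)=\sum_{\substack{A'\equiv\xi_2\bmod{q}\\|Y|\leq C}}\alpha_2(A')\phi(V-Y),
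$$
and the supremum is over all coefficients $\alpha_1,\alpha_2$ of modulus $1$.

The functions $f_1,f_2$ are supported in $|U|,|V|\ll1$. On such functions the
kernel $e(B\theta\tr(UV))$ has $L^2$ operator norm $O(T^{-n^2/2})$. This follows
from Plancherel's theorem if $B|\theta|\geq1$ and from Cauchy's inequality
otherwise. The norm of a tensor product is the product of the norms, and so
$$
\Sigma\ll\nu(q)q^{\frac{n^2}2}T^{-\frac{n^2}2}\|f_1\|_{L^2}\|f_2\|_{L^2},
$$
with counting measure in the variables $\xi_i$. Opening the square gives
$\|f_1\|_{L^2}^2\ll T^{n^2}\Pi_1$, where $\Pi_1$ is the number of pairs
$\gamma\equiv\tilde\gamma\bmod{q}$ with $|X|,|\tilde X|\leq C$ and
$|X-\tilde X|\leq2c/T$. Defining $\Pi_2$ in the same way for $A'$ and $Y$, we
arrive at
\begin{equation}\label{eq:Sigma}
\Sigma_j(g)\ll\|W\|_\ell\,\nu(q)H^{\frac{n^2}2}(\Pi_1\Pi_2)^{\frac12}.
\end{equation}

By \eqref{eq:siegel} we have $\gamma=B_1X\omega y$. Put $R_i=C'B_1y_i$, for a
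sufficiently large constant $C'\geq 1$. Then the $i$th column of $\gamma$ has
norm at most $R_i$, and that of $\gamma-\tilde\gamma$ has norm at most
$R_i/T=qR_i/H$. No column of $\gamma$ vanishes, so $\Pi_1=0$ unless $R_i\geq1$
for every $i$. Since
$$
R_1\cdots R_n\ll B_1^n,\qquad
\frac1H+\frac1{R_i}\leq\left(\frac1H+\frac1{B_1}\right)\max\{1,y_i^{-1}\},
$$
Lemma \ref{lem:box} and \eqref{eq:cusp} yield
$$
\Pi_1\ll B^\ve B_1^{2m}\left(\frac1H+\frac1{B_1}\right)^m\Delta(y).
$$
Similarly $A'=B_2y^{-1}\omega^{-1}Y$. Applying Lemma \ref{lem:box} to the
transpose of $A'$, with $R_i=C'B_2/y_i$, gives the same bound for $\Pi_2$, with
$B_2$ in place of $B_1$.

In particular $\Sigma_j(g)$ vanishes unless $B^{-1}\ll y_i\ll B$ for every $i$.
By \eqref{eq:iwasawa}, the integral of $\Delta(y)$ over this part of $\cF$ is
$O((\log B)^{n-1})$. The lemma follows on integrating \eqref{eq:Sigma} over $g$
and summing over the $O(\log B)$ values of $j$.
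\end{proof}

\section{Analysis of $\nu(q)$}\label{s:nu}

By the Chinese remainder theorem, the matrix in \eqref{eq:nu} is the tensor
product of the corresponding matrices for the prime powers exactly dividing
$q$. Hence $\nu$ is multiplicative. We begin with a general estimate, which
suffices when $n\geq4$.

\begin{lemma}\label{lem:nu1}
We have $\nu(q)\ll q^{\frac12+\ve}$.
\end{lemma}

\begin{proof}
The norm can only increase if we allow $\xi_2$ to run over all matrices modulo
$q$. The Gram matrix of the rows then has entries
$$
\sum_{\xi_2\bmod{q}}c_q(\tr(\xi\xi_2)-t)\,c_q(\tr(\tilde\xi\xi_2)-t)
=q^{n^2}\sum_{\substack{a,\tilde a\in(\ZZ/q\ZZ)^*\\ a\xi\equiv\tilde a\tilde\xi\bmod{q}}}
e_q((\tilde a-a)t),
$$
for $\xi,\tilde\xi\in\cM_1(q)$. Taking determinants, we see that $u=a/\tilde a$
satisfies $u^n\equiv1\bmod{q}$. This congruence has $O(q^\ve)$ solutions, and
$\tilde a,\tilde\xi$ are determined by $a,u,\xi$. Thus the absolute values of
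the entries in any row of the Gram matrix have sum $O(q^{n^2+1+\ve})$, and this
bounds its largest eigenvalue.
\end{proof}

For $n=3$ we require more. Let $\pi$ be an irreducible complex representation
of $\GL_3(\FF_p)$. Its cuspidal support determines a cubic algebra $\cE$ over
$\FF_p$, which is a product of finite fields, together with a character
$\vartheta$ of $\cE^*$. Kondo's theorem \cite{Kondo}, applied to the twists of
$\pi$, states that
\begin{equation}\label{eq:kondo}
\sum_{h\in\GL_3(\FF_p)}\chi(\det h)e_p(a\tr h)\pi(h)
=\pm p^3\sum_{x\in\cE^*}\vartheta(x)\chi(\Nm x)e_p(a\Tr x)\cdot\mathrm{Id},
\end{equation}
for every character $\chi$ of $\FF_p^*$ and every $a\in\FF_p^*$. Here $\Nm$ and
$\Tr$ are the norm and trace of $\cE$, and the sign depends only on $\cE$.

\begin{lemma}\label{lem:nu2}
Let $n=3$ and let $p$ be a prime with $p\nmid6k(t^3-27k)$. Then $\nu(p)\ll1$.
\end{lemma}

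\begin{proof}
Define a class function on $\GL_3(\FF_p)$ by putting $F(h)=c_p(\tr h-t)$ if
$\det h=k$, and $F(h)=0$ otherwise. The matrix in \eqref{eq:nu} is a submatrix
of $(F(h_1h_2))_{h_1,h_2}$. The latter has norm $\max_\pi|\mu_\pi|$, where
$\sum_hF(h)\pi(h)=\mu_\pi\mathrm{Id}$. Now
$$
F(h)=\frac1{p-1}\sum_\chi\sum_{a\in\FF_p^*}\overline{\chi(k)}e_p(-at)\,\chi(\det h)e_p(a\tr h),
$$
so that \eqref{eq:kondo} gives
$$
\pm p^{-3}\mu_\pi=\sum_{\Nm x=k}\vartheta(x)c_p(\Tr x-t)
=p\sum_{x\in\cC(\FF_p)}\vartheta(x)-\sum_{\Nm x=k}\vartheta(x),
$$
where $\cC$ is the affine curve $\Nm x=k$, $\Tr x=t$. We must show that the
right hand side is $O(p^{3/2})$.

Over $\overline\FF_p$ the curve $\cC$ is given by
$$
x_1x_2x_3=k,\qquad x_1+x_2+x_3=t.
$$
A singular point would have $x_1=x_2=x_3$, which is impossible since
$t^3\neq27k$ in $\FF_p$. The closure of $\cC$ is a plane cubic which meets the
line at infinity in three distinct points $\infty_1,\infty_2,\infty_3$, where
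$\infty_i$ lies on the line $x_i=0$. It is therefore a smooth curve of genus
one. The line $x_i=0$ meets it only at $\infty_i$, whence
\begin{equation}\label{eq:div}
\operatorname{div}(x_i)=3\infty_i-(\infty_1+\infty_2+\infty_3).
\end{equation}

Let $\ma{T}$ be the torus $\Nm x=1$. The solutions of $\Nm x=k$ in $\cE$ form a
coset of $\ma{T}(\FF_p)$, and $\#\ma{T}(\FF_p)=p^2+O(p)$. If $\vartheta$ is
trivial on $\ma{T}(\FF_p)$ then it is constant on this coset, and the required
bound follows from $\#\cC(\FF_p)=p+O(p^{1/2})$.

Suppose now that the restriction of $\vartheta$ to $\ma{T}(\FF_p)$ has order
$d>1$, noting that $p\nmid d$. Then the sum over $\Nm x=k$ vanishes. We identify
the surface $\Nm x=k$ with $\ma{T}$ by choosing an $\FF_p$-point. The Lang
isogeny is a geometrically connected covering of $\ma{T}$ with group
$\ma{T}(\FF_p)$. Pushing it out by $\vartheta$ produces a tame lisse sheaf of
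rank one whose trace function is a constant multiple of $\vartheta^{\pm1}$ (see
Deligne \cite[\S1]{Del}). Provided that this sheaf is geometrically non-trivial
on $\cC$, Weil's bound (see \cite[\S3]{Del}) for a curve of genus one with three
punctures gives
$$
\Big|\sum_{x\in\cC(\FF_p)}\vartheta(x)\Big|\leq3p^{\frac12},
$$
which is satisfactory.

It remains to check the proviso. By Kummer theory, the associated cyclic
covering of the surface is given over $\overline\FF_p$ by $z^d=x_1^ax_2^b$, for
integers $a,b$ which are not both divisible by $d$. Suppose that $x_1^ax_2^b$
were a $d$th power in $\overline\FF_p(\cC)$. Then \eqref{eq:div} shows that
$d\mid a+b$ and $d\mid3a$. In particular $d\nmid a$, and $(x_1/x_2)^a$ is a
$d$th power. Since $x_1/x_2$ has divisor $3(\infty_1-\infty_2)$, the class of
$\infty_1-\infty_2$ is killed both by $3$ and by the integer $3a/d$, which is
coprime to $3$. Thus $\infty_1-\infty_2$ is principal, which is impossible on a
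curve of genus one.
\end{proof}

We now combine these bounds with Lemma \ref{lem:bilinear}. If $n\geq4$ we put
$D=1$ and $\nu^*(q)=q^{1/2}$. If $n=3$ we put $D=6k(t^3-27k)$, which is non-zero
by hypothesis, and we let $\nu^*$ be the multiplicative function with
$$
\nu^*(p^e)=\begin{cases}1,&\text{if $e=1$ and $p\nmid D$,}\\ p^{\frac e2},&\text{otherwise.}\end{cases}
$$
In either case Lemmas \ref{lem:nu1} and \ref{lem:nu2} give
$\nu(q)\ll q^\ve\nu^*(q)$. Set
$$
\eta=\beta-\frac54,\qquad\rho=\beta(n-1)-\frac n2=\frac{3n-5}4+(n-1)\eta,
$$
and observe that $\rho-\eta\geq1+\eta$.

\begin{lemma}\label{lem:minor}
Let $0<|k|\leq B^{n-\beta}$ and $q\ll Q$. Then
$$
S_q(\theta)\ll\|W\|_\ell\,B^{m+\ve}\nu^*(q)H^{-\rho}(1+qQ|\theta|)^m.
$$
Moreover, we have $\sum_{q\geq1}\nu^*(q)q^{-\rho+\eta}\ll|D|^\ve$.
\end{lemma}

\begin{proof}
We take $B_1=B^{\beta/n}$ and $B_2=B^{1-\beta/n}$ in Lemma \ref{lem:bilinear}.
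Since $2\beta\leq n$, we have $B_2\geq Q$ and
$$
\frac1H+\frac1{B_1}\ll H^{-\frac{2\beta}n}\left(1+\frac HQ\right),\qquad
\frac1H+\frac1{B_2}\leq H^{-1}\left(1+\frac HQ\right).
$$
The first claim follows, because $H/Q=q/Q+qQ|\theta|$ and
$\frac{n^2}2-\frac m2-\frac{\beta m}n=-\rho$.

If $n\geq4$ then $\rho-\eta>\frac74$ and the second claim is clear. If $n=3$
then $\rho-\eta=1+\eta$. The Euler factor at $p$ is then $O(1)$ if $p\mid D$,
and otherwise it is
$$
1+p^{-1-\eta}+\sum_{e\geq2}p^{-e(\frac12+\eta)}=1+O(p^{-1-\eta}).
$$
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th1}: initial steps}\label{s:initial}

Lemma \ref{lem:minor} will dispose of those $q$ and $\theta$ for which $H$
exceeds a small power of $B$. For the rest we need an asymptotic formula. The
method is the familiar one of thickening the lattice points and appealing to a
spectral gap, as in \cite{DRS} and Gorodnik and Nevo \cite{GN}. We give the
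details because uniformity in $k$ is required.

For a matrix $L$ which is defined modulo $q$, let
$$
\fs_L(q)=\frac1{\#\cM_1(q)}\sum_{\xi\in\cM_1(q)}c_q(\tr (L\xi)-t).
$$
The set $\cM_k/\Gamma$ is finite, and we put
$$
\fs(q)=\frac1{\zeta(2)\cdots\zeta(n)\,|k|^{n-1}}\sum_{L\in\cM_k/\Gamma}\fs_L(q).
$$

\begin{lemma}\label{lem:major}
There exists $\delta_0=\delta_0(n)>0$ such that
$$
S_q(\theta)=\fs(q)B^m\int_\RR J\left(W;\frac k{B^n},\tau\right)e(\theta(B\tau-t))\d\tau
+O\big(\|W\|_1q^{n^2}(1+B|\theta|)B^{m-\delta_0}\big),
$$
for all $q$, $\theta$ and $t$, provided that $0<|k|\leq B^{n-1}$.
\end{lemma}

\begin{proof}
Let $s=|k|^{1/n}\diag(\sgn k,1,\dots,1)$. For $A\in\cM_k$ put
$A^\circ=s^{-1}A\in G$. The function
$$
f(g)=W\left(\frac{sg}B\right)e(\theta(\tr(sg)-t))
$$
is supported in $|g|\leq2B'$, where $B'=B|k|^{-1/n}\geq B^{1/n}$. Let
$\lambda>0$ be small and let $\phi$ be the characteristic function of
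$\{g\in G:|g-I|\leq\lambda\}$, scaled to have integral $1$. Thus
$\phi\ll\lambda^{-n^2}$. Let $\Gamma(q)$ be the principal congruence subgroup of
level $q$, so that $\Gamma/\Gamma(q)\cong\cM_1(q)$. On $G/\Gamma(q)$ we define
$$
\Psi_1(x)=\sum_{\gamma\in\Gamma(q)}\phi(x\gamma),\qquad
\Psi_2(x)=\sum_{A\in\cM_k}c_q(\tr A-t)\,\phi\big(x(A^\circ)^{-1}\big).
$$
We shall evaluate
$$
\mathcal{I}=\int_Gf(g)\int_{G/\Gamma(q)}\Psi_1(x)\Psi_2(gx)\d x\d g
$$
in two ways.

Unfolding $\Psi_1$ and substituting $z=gx(A^\circ)^{-1}$, we get
$$
\mathcal{I}=\sum_{A\in\cM_k}c_q(\tr A-t)\iint\phi(x)\phi(z)f(zA^\circ x^{-1})\d x\d z.
$$
Only matrices with $|A|\ll B$ contribute, and by Lemma \ref{lem:box} there are
$O(B^{m+\ve})$ of them. For these we have $szA^\circ x^{-1}=A+O(\lambda B)$.
Hence
\begin{equation}\label{eq:I1}
\mathcal{I}=S_q(\theta)+O\big(\lambda\|W\|_1q(1+B|\theta|)B^{m+\ve}\big).
\end{equation}

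Next we note that
$$
\Psi_2(x)\ll q\lambda^{-n^2}\#\{A\in\cM_k:|A^\circ x^{-1}|\ll1\}.
$$
The cardinality depends only on $x\Gamma$, so we may assume that $x=\omega y$,
as in \eqref{eq:siegel}. The $j$th column of $A$ is then $O(|k|^{1/n}y_j)$, and
Lemma \ref{lem:box} gives $\Psi_2\ll q\lambda^{-n^2}|k|^{n-1+\ve}$. In the same
way $\Psi_1\ll\lambda^{-n^2}$. The space $G/\Gamma(q)$ has volume
$\zeta(2)\cdots\zeta(n)\#\cM_1(q)\ll q^{n^2-1}$, whence
$$
\|\Psi_1\|_{L^2}\|\Psi_2\|_{L^2}\ll q^{n^2}\lambda^{-2n^2}|k|^{n-1+\ve}.
$$
Furthermore, unfolding shows that
$$
\int\Psi_1=1,\qquad\int\Psi_2=\sum_{A\in\cM_k/\Gamma(q)}c_q(\tr A-t)
=\#\cM_1(q)\sum_{L\in\cM_k/\Gamma}\fs_L(q).
$$
We write each $\Psi_i$ as the sum of a constant and a function of mean zero.
The constants contribute $\fs(q)|k|^{n-1}\int_Gf$ to $\mathcal{I}$, and by
\eqref{eq:haar} this is the main term in the lemma. The functions of mean zero
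form a representation of $G$ without non-zero invariant vectors. By H\"older's
inequality, \eqref{eq:ball} and \eqref{eq:cowling}, the remaining contribution
is
\begin{equation}\label{eq:I2}
\ll\|W\|_0(B')^{m-\frac mr}q^{n^2}\lambda^{-2n^2}|k|^{n-1+\ve}
\ll\|W\|_0\,q^{n^2}\lambda^{-2n^2}B^{m-\frac{n-1}r+\ve},
\end{equation}
since $(B')^m|k|^{n-1}=B^m$. The lemma follows from \eqref{eq:I1} and
\eqref{eq:I2}, on taking $\lambda^{-1}$ to be a sufficiently small power of $B$.
\end{proof}

We turn to the singular series.

\begin{lemma}\label{lem:series}
Let $k\neq0$, and assume that $t^3\neq27k$ if $n=3$. Then
$$
\sum_{q\geq1}q^{\frac\eta2}|\fs(q)|\ll|kD|^\ve.
$$
The limits $\sigma_p$ exist, their product converges absolutely, and
$$
\sum_{q\geq1}\fs(q)=\prod_p\sigma_p\geq\frac1{\zeta(2)^2\zeta(3)\cdots\zeta(n)}.
$$
\end{lemma}

\begin{proof}
The number $\fs(q)$ does not depend on $B$ or $W$. We may therefore estimate it
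by comparing Lemmas \ref{lem:minor} and \ref{lem:major} at $\theta=0$, with a
fixed smooth weight $W\geq W_0$ and with $B=(2q|k|)^{C_0}$, for a large constant
$C_0$. By Lemma \ref{lem:real} the integral in Lemma \ref{lem:major} is then
$\gg1$. Hence
$$
\fs(q)\ll B^\ve\nu^*(q)q^{-\rho}+q^{n^2}B^{-\delta_0}\ll(q|k|)^\ve\nu^*(q)q^{-\rho},
$$
and the first claim follows from the second part of Lemma \ref{lem:minor}.

To identify the sum we use a cruder bound for the individual terms $\fs_L(q)$.
We may write $\fs_L(q)$ as the average of $c_q(\tr(L\xi_1\xi_2)-t)$ over
$\xi_1,\xi_2\in\cM_1(q)$. For $(a,q)=1$ the kernel $e_q(a\tr(\xi\xi_2))$, indexed
by all pairs of matrices $\xi,\xi_2$ modulo $q$, has norm $q^{n^2/2}$. Each
value of $\xi=L\xi_1$ arises from at most $|k|^n$ choices of $\xi_1$, and
$\#\cM_1(q)\gg q^{n^2-1}$. Thus
\begin{equation}\label{eq:sL}
\fs_L(q)\ll|k|^{\frac n2}q^{2-\frac{n^2}2}\leq|k|^{\frac n2}q^{-\frac52}.
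\end{equation}
When $q$ is a power of $p$, this holds equally for any $L\in\Mat_n(\ZZ_p)$ with
$|\det L|_p=|k|_p$.

The cosets $L\Gamma\subset\cM_k$ correspond to the sublattices $L\ZZ^n$ of index
$|k|$. They therefore correspond to the tuples of cosets $L_p\SL_n(\ZZ_p)$, in
which $L_p\in\Mat_n(\ZZ_p)$ has determinant $k$. The function $\fs_L$ is
multiplicative, with $\fs_L(p^j)=\fs_{L_p}(p^j)$. On writing
$\omega_p=\prod_{i=2}^n(1-p^{-i})$, we deduce from \eqref{eq:sL} that
\begin{equation}\label{eq:euler}
\sum_{q\geq1}\fs(q)=\prod_p\Big(\omega_p|k|_p^{n-1}\sum_{L_p}\sum_{j\geq0}\fs_{L_p}(p^j)\Big),
\end{equation}
the product being absolutely convergent.

Let $v=v_p(k)$ and $e>v$. Each $A\in\Mat_n(\ZZ_p)$ with
$\det A\equiv k\bmod{p^e}$ is uniquely of the form $L_ph_u\xi$, where $L_p$ is
one of our coset representatives, $h_u=\diag(u,1,\dots,1)$ with
$u\equiv1\bmod{p^{e-v}}$, and $\xi\in\SL_n(\ZZ_p)$. For given $L_p$ these
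matrices form a set of measure $\omega_p|k|_p^{n-1}p^{-e}$. For given $L_p$ and
$u$, the proportion of $\xi$ for which $\tr A\equiv t\bmod{p^e}$ is
$$
p^{-e}\sum_{0\leq j\leq e}\fs_{L_ph_u}(p^j).
$$
The terms with $j\leq e-v$ are equal to $\fs_{L_p}(p^j)$. By \eqref{eq:sL} the
other $v$ terms tend to $0$ as $e\to\infty$, uniformly in $u$. Hence $\sigma_p$
exists and is the factor at $p$ in \eqref{eq:euler}.

Finally, we bound $\sigma_p$ from below by counting cyclic matrices modulo $p$.
These are conjugate to companion matrices, so the characteristic polynomial map
is smooth at each of them and Hensel's lemma applies. Let $f\in\FF_p[x]$ be
monic of degree $n$, with $z(f)$ distinct roots in $\FF_p^*$. The cyclic
matrices with characteristic polynomial $f$ form one conjugacy class, whose
centraliser $(\FF_p[x]/(f))^*$ has order at most $p^n(1-1/p)^{z(f)}$. Their
number is therefore at least
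$$
p^{n^2-n}\left(1-\frac1p\right)\omega_p\left(1+\frac{z(f)}{p-1}\right).
$$
There are $p^{n-2}$ polynomials $f$ compatible with $k$ and $t$. Since $n\geq3$
the coefficient of $x$ is unrestricted, so that $z(f)$ has mean value $(p-1)/p$
among them. It follows that $\sigma_p\geq(1-p^{-2})\omega_p$, as required.
\end{proof}

\section{Proof of Theorem \ref{th1}: conclusion}\label{s:conclusion}

The assertions about $\sigma_\infty$ and $\prod_p\sigma_p$ in Theorem \ref{th1}
are contained in Lemmas \ref{lem:real} and \ref{lem:series}. If $|t|>nB$ then
$N(B;k,t)$ and $\sigma_\infty(t/B)$ both vanish. We may therefore assume that
$|t|\leq nB$. Then $|kD|$ is at most a fixed power of $B$, and Lemma
\ref{lem:series} gives
\begin{equation}\label{eq:tail}
\prod_p\sigma_p\ll B^\ve,\qquad
\sum_{q\leq P}\fs(q)=\prod_p\sigma_p+O(B^\ve P^{-\frac\eta2}),
\end{equation}
for any $P\geq1$. We first prove a weighted form of the theorem.

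\begin{lemma}\label{lem:smooth}
Under the hypotheses of Theorem \ref{th1}, with $|t|\leq nB$, there exists
$\delta_1=\delta_1(n,\beta)>0$ such that
$$
S(B)=J\left(W;0,\frac tB\right)\Big(\prod_p\sigma_p\Big)B^{m-1}
+O(\|W\|_\ell B^{m-1-\delta_1}).
$$
\end{lemma}

\begin{proof}
Let $1\leq P\leq B^{1/5}$. Fix a smooth function $U_0:\RR\to[0,1]$ which is
supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. We write
\eqref{eq:SB} as $S(B)=S^\sharp(B)+S^\flat(B)$, where
$$
S^\sharp(B)=\sum_{q\leq P}\int_\RR U_0\left(\frac{B\theta}P\right)p_q(\theta)S_q(\theta)\d\theta.
$$

Only pairs $(q,\theta)$ with $H\geq P/2$ contribute to $S^\flat(B)$. By Lemma
\ref{lem:delta} we have $p_q(\theta)(1+qQ|\theta|)^m\ll1$. Recalling that
$\rho-\eta>1$, we deduce from Lemma \ref{lem:minor} that
\begin{equation}\label{eq:flat}
\begin{split}
S^\flat(B)&\ll\|W\|_\ell B^{m+\ve}P^{-\eta}\sum_{q\geq1}\frac{\nu^*(q)}{q^{\rho-\eta}}
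\int_\RR\frac{\mathrm{d}\theta}{(1+B|\theta|)^{\rho-\eta}}\\
&\ll\|W\|_\ell B^{m-1+\ve}P^{-\eta}.
\end{split}
\end{equation}

In $S^\sharp(B)$ we have $2qQ|\theta|\leq2P^2/Q\leq1$, so that
$p_q(\theta)=1+O(B^{-10})$. Lemma \ref{lem:box} gives the trivial bound
$S_q(\theta)\ll\|W\|_0\,qB^{m+\ve}$, and so we may replace $p_q(\theta)$ by $1$
with an error $O(\|W\|_0B^{m-2})$. We may assume that $\delta_0\leq 1$. Lemma
\ref{lem:major} now yields
\begin{align*}
S^\sharp(B)=~&B^{m-1}\sum_{q\leq P}\fs(q)
\int_\RR J\left(W;\frac k{B^n},\tau\right)P\,\hat U_0\left(P\left(\frac tB-\tau\right)\right)\d\tau\\
&+O(\|W\|_1P^{n^2+3}B^{m-1-\delta_0}).
\end{align*}
The function $\hat U_0$ decays rapidly and has integral $1$, and
$|k|/B^n\leq1/P$. Hence Lemma \ref{lem:real} shows that the integral is
$J(W;0,t/B)+O(\|W\|_1P^{-1/n})$. Together with \eqref{eq:tail} and
\eqref{eq:flat}, this gives the stated main term, with an error
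$$
\ll\|W\|_\ell B^{m-1+\ve}\left(P^{-\frac\eta2}+P^{-\frac1n}+P^{n^2+3}B^{-\delta_0}\right).
$$
The lemma follows on taking $P=B^{\delta_0/(n^2+4)}$.
\end{proof}

It remains to remove the weight. Given $0<\lambda<\frac12$, choose smooth
functions $W^\pm$ with $0\leq W^-\leq W_0\leq W^+\leq1$, which agree with $W_0$
outside the region $1-\lambda\leq|A|\leq1+\lambda$ and which satisfy
$\|W^\pm\|_\ell\ll\lambda^{-\ell}$. Then $N(B;k,t)$ lies between the two
corresponding sums $S(B)$, and Lemma \ref{lem:real} gives
$$
J\left(W^\pm;0,\frac tB\right)=\sigma_\infty\left(\frac tB\right)+O(\lambda^{\frac1{n+1}}).
$$
Thus Lemma \ref{lem:smooth} and \eqref{eq:tail} imply that
$$
N(B;k,t)=\sigma_\infty\left(\frac tB\right)\Big(\prod_p\sigma_p\Big)B^{m-1}
+O\big(\lambda^{\frac1{n+1}}B^{m-1+\ve}+\lambda^{-\ell}B^{m-1-\delta_1}\big).
$$
The choice $\lambda=B^{-\delta_1/(\ell+1)}$ completes the proof of Theorem
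\ref{th1}.

\end{document}
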